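\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\fail}{\textbf{FAIL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}

\title{Truly Perfect Samplers for Data Streams with Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{truly perfect} $G$-sampler reads a stream of updates to a vector $f\in\mathbb{Z}^n$ and, unless it declares failure, returns $i$ with probability exactly $G(f_i)/\sum_l G(f_l)$. Jayaram, Woodruff, and Zhou (PODS 2022) proved that this takes $\Omega(n)$ bits when coordinates may become negative. In the \emph{strict turnstile} model, where only items that are present can be deleted, their $F_0$ sampler uses $\tilde O(\sqrt n)$ bits, and their $L_p$ samplers need several passes even for $p=1$.

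We determine the one-pass space complexity of truly perfect $L_p$ sampling in the strict turnstile model for every $p\ge0$, up to polylogarithmic factors. It is $\polylog(n)$ for $0\le p\le1$ and $\tilde\Theta(n^{1-1/p})$ for $p>1$. The samplers are linear sketches with worst-case space bounds and no random oracle. The lower bound holds even with a random oracle, and at $p=2$ it separates truly perfect from perfect sampling exponentially. Both bounds follow from one formula, which is tight for a class of functions that also contains all Bernstein functions and the $L_1-L_2$, Fair, Huber, and Tukey estimators. Finally, we draw an exactly uniform element of a dynamic set with the optimal $O(\log^2 n)$ bits. Our main tool is a short-seed subsampling scheme whose bias has an unbiased estimator that is polynomially small for \emph{every} seed.
\end{abstract}

\section{Introduction}
Many data sets lose records as well as gain them: rows leave a table, connections close, and edges disappear from a graph. A streaming algorithm sees such data as a vector $f\in\mathbb{Z}^n$, initially zero, that receives updates $f_i\gets f_i+\Delta$. The stream is \emph{insertion-only} if every $\Delta$ is nonnegative, \emph{strict turnstile} if $f$ stays nonnegative, and \emph{general turnstile} if there is no restriction.

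A basic task is to sample an index with probability proportional to $G(f_i)$. The choice $G(x)=x^p$ is called $L_p$ sampling. For $p=0$ we take $G(x)=\one[x>0]$, and the task is also called $F_0$ sampling. Write $F_G=\sum_iG(f_i)$.

\begin{definition}[Truly perfect sampler \cite{JWZ22}]
A \emph{truly perfect $G$-sampler} with failure probability $\delta$ is a randomized algorithm with the following property. For each stream there is a number $c\ge0$ such that
\[\Pr[\text{the output is }i]=c\cdot G(f_i)\qquad\text{for all }i\in[n],\]
and $c\cdot F_G\ge1-\delta$ if $f\ne0$. With the remaining probability it returns no index.
\end{definition}

The definition in \cite{JWZ22} also asks for a special symbol when $f=0$. In a strict turnstile stream a counter for $\|f\|_1$ supplies it, and our lower bound does not use it.

Samplers that handle deletions were given by Frahling, Indyk, and Sohler \cite{FIS08} for $p=0$ and by Monemizadeh and Woodruff \cite{MW10} for $p\le2$, with improvements in \cite{AKO11,JST11}. Jayaram and Woodruff \cite{JW18} removed the relative error for $0<p\le2$ using $\polylog(n)$ bits. Such \emph{perfect} samplers now exist for $p>2$ in $\tilde O(n^{1-2/p})$ bits \cite{WXZ25}, and for $p\le2$ with fast updates \cite{SWZ25,WZ26}. All of them allow an additive error of $1/\poly(n)$ in each probability.

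\paragraph{Truly Perfect Sampling.}
Jayaram, Woodruff, and Zhou \cite{JWZ22} asked for the cost of removing this last error, which accumulates over repeated use and can reveal information about the rest of the data. They proved an $\Omega(n)$ lower bound for general turnstile streams. For insertion-only streams they gave sublinear-space algorithms based on reservoir sampling. Pettie and Wang \cite{PW25} later gave two-word samplers for all Bernstein functions, including $x^p$ for $p\le1$, for insertion-only streams with a random oracle.

The oracle is a substantial assumption here, since a pseudorandom generator reintroduces an additive error. Exactly min-wise independent permutations need $\Omega(n)$ bits \cite{BCFM00}, and short-seed families are approximate \cite{Ind01,CHL25}. The complexity of truly perfect $F_0$ sampling without an oracle was singled out as an open question in \cite{JWZ22}, as was the search for further lower bounds.

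\paragraph{The Strict Turnstile Model.}
The examples above are all strict turnstile streams. The impossibility result does not apply to them, and neither does reservoir sampling. For this model, \cite{JWZ22} gave a one-pass $F_0$ sampler with $O(\sqrt n\log^2n)$ bits. For $p>0$ they simulated their insertion-only samplers with $O(1/\gamma)$ passes and a factor $n^\gamma$ more space. This left open even the most basic question: can one draw an exactly uniform record from a multiset undergoing insertions and deletions, in one pass and polylogarithmic space?

\subsection{Our Contributions}
We answer this question affirmatively, and we find the space complexity for every $p$. Let $M\le\poly(n)$ bound the entries of $f$. For nondecreasing $G$ with $G(0)=0<G(1)$, define
\[\rho_G(n,M)=\max_{1\le x\le t\le M}\ \frac xt\cdot\min\left\{n,\frac{G(t)}{G(x)}\right\},\]
where $x$ and $t$ are integers. Note that $1\le\rho_G\le n$. Our first result is that this quantity is always a lower bound.

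\begin{theorem}\label{thm:lb}
Let $G$ be nondecreasing with $G(0)=0<G(1)$. Every one-pass truly perfect $G$-sampler with failure probability $1/2$, for strict turnstile streams of length $O(nM)$ with entries at most $4M$, uses $\Omega(\rho_G(n,M))$ bits. This holds even with a random oracle.
\end{theorem}

Our main result matches this bound for the following functions.

\begin{definition}\label{def:adm}
A nondecreasing function $G:[0,\infty)\to[0,\infty)$ with $G(0)=0<G(1)$ is \emph{admissible} if there are a constant $a\ge0$, a nonnegative measure $\mu$, and a bounded nonnegative function $B$ such that
\[G(x)=B(x)+x^a\int_{[0,\infty)}e^{-\lambda x}\,d\mu(\lambda)\qquad\text{for all }x>0.\]
\end{definition}

\begin{theorem}\label{thm:main}
For every fixed admissible $G$, there is a one-pass truly perfect $G$-sampler for strict turnstile streams with failure probability $\delta\le1/2$ that uses
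\[\rho_G(n,M)\cdot\polylog(n)\cdot\log(1/\delta)\]
bits in the worst case, including its random seeds. The same bound holds for its update time.
\end{theorem}

The sampler is a linear sketch. Thus sketches of different parts of a distributed database, built with the same seeds, can be added without losing exactness.

\begin{theorem}\label{thm:lp}
Fix $p\ge0$ and let $n\le M\le\poly(n)$. With failure probability $1/2$, the one-pass space complexity of truly perfect $L_p$ sampling in strict turnstile streams is at most $\polylog(n)$ for $p\le1$, and is $\tilde\Theta(n^{1-1/p})$ for $p>1$.
\end{theorem}

So exactness costs only polylogarithmic factors up to $p=1$, and a polynomial factor beyond it. At $p=2$, perfect sampling takes $\polylog(n)$ bits \cite{JW18}, while truly perfect sampling takes $\tilde\Theta(\sqrt n)$.

\paragraph{$M$-Estimators and Bernstein Functions.}
Theorem~\ref{thm:main} gives $\polylog(n)$ space for the four $M$-estimators of \cite{JWZ22} and for every function in the class of \cite{PW25}, now with deletions and without an oracle. See Corollary~\ref{cor:mest}.

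\paragraph{Truly Perfect $F_0$ Sampling.}
The case $p=0$ improves $\tilde O(\sqrt n)$ to $\polylog(n)$, which answers the random oracle question of \cite{JWZ22} even with deletions. This sampler also reports $f_i$. When $f$ represents a set, such as the edges of a dynamic simple graph, a separate short argument gives the optimal bound.

\begin{theorem}\label{thm:sets}
For streams with $f\in\{0,1\}^n$, there is a one-pass truly perfect $F_0$ sampler with failure probability $\delta\le1/2$ that uses $O(\log^2n\log(1/\delta))$ bits and no random oracle.
\end{theorem}

For $2^{-n^{0.99}}\le\delta\le1/2$, returning \emph{any} element of the set already takes $\Omega(\log^2n\log(1/\delta))$ bits \cite{KNPWWY17}.

\subsection{Our Techniques}
\paragraph{Correcting a Small Bias.}
A familiar way to make an accurate sampler exact is to mix in, with small probability, an expensive procedure that computes and cancels the error; see, e.g., \cite{GLMP24}. A worst-case space bound rules out an expensive procedure, however rarely it runs. What we can afford is an \emph{audit}: choose one index $I$ uniformly before the stream and track $f_I$ exactly. By adjusting its acceptance probability, the audit can shift each output probability by an inverse polynomial amount. To cancel the error it needs an unbiased estimator of that error which is tiny for every seed. A high-probability bound does not suffice, because truncation would create a new bias.

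\paragraph{Subsampling with a Certified Bias.}
We subsample with random weights $w$, and return $i$ only if it survives and the other survivors have little mass. With a short seed these two events are slightly correlated, and we must estimate their covariance. We take $w$ to be a product of layers, as in generators based on iterated restrictions \cite{AW85,GMRTV12}, and treat one layer at a time.

Nonnegativity allows a deterministic test on the vector that enters a layer. Either it is a few coordinates plus a small remainder, or it contains a large, evenly spread part. In the first case bounded independence cancels everything but a Taylor remainder, much as in \cite{Ind01}. The second case motivates our construction. A layer is a sum of $R$ rows, each selected by a very short seed, and we store a counter for every value of each short seed. We can then average over exponentially many combinations of rows after the stream ends, and this average is always tiny.

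\paragraph{General Weight Functions.}
Laplace transforms were used for sampling in \cite{CG19,PW25}. We use them to write $G$ as a bounded function plus a positive combination of terms $e^{-\lambda x}(\lambda x)^s/s!$ with $s=\Theta(\log n)$. The power is estimated by a product of independent sign sketches \cite{AMS99}. Since $s$ is large, an index that does not dominate the subsample contributes so little that the audit can account for it.

\paragraph{The Lower Bound.}
We insert a heavy item in $r$ segments, hide it among random bits, and then delete the random bits. If the memory is small, each segment can be changed to omit the heavy item without changing the memory state, at the cost of altering a few other coordinates. We show that these alterations can be made disjoint. The new stream is then still nonnegative, and the sampler returns an absent item. The exponent $1-1/p$ also arises for deterministic heavy hitters \cite{KPW21}, but that bound does not cover algorithms that may fail with constant probability.

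\subsection{Preliminaries}
We write $[n]=\{1,\dots,n\}$, and $\tilde O,\tilde\Theta$ hide $\polylog(n)$ factors. Products of vectors are coordinatewise, and $f^{-i}$ is $f$ with coordinate $i$ set to zero. Let $\Poi(s;y)=e^{-y}y^s/s!$. In the upper bounds $n=2^b$ is a sufficiently large power of two, which padding ensures. Constants may depend on $G$ and on the exponent in $M\le\poly(n)$.

Space is the worst-case number of bits kept between updates. Our algorithms keep only hash seeds and integer counters. As in \cite{JWZ22}, the final output step may make a random choice with prescribed real probabilities.

\section{Lower Bound for Truly Perfect Sampling in Strict Turnstile Streams}
A family $\cF$ of subsets of a finite set is \emph{increasing} if it is closed under taking supersets. Let $\mathsf P_\theta(\cF)$ be the probability that $\cF$ contains a random set which includes each element independently with probability $\theta$. Let $\theta(\cF)$ be the least $\theta\in[0,1]$ with $\mathsf P_\theta(\cF)\ge1/2$, and put $\theta(\cF)=1$ if $\cF$ is empty. We need a packing lemma. Its proof by concentration over a random partition is in the spirit of \cite{FK22}.

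\begin{lemma}\label{lem:pack}
If $\cF_1,\dots,\cF_r$ are increasing families on the same ground set and $\sum_j\theta(\cF_j)<1/8$, then there are pairwise disjoint sets $K_j\in\cF_j$.
\end{lemma}
\begin{proof}
If $\theta(\cF_j)=0$, take $K_j=\emptyset$. For the other families, round $\theta(\cF_j)$ up to a power of two $\theta_j$, so that $\sum_j\theta_j<1/4$. Give each element an independent uniform label in $[0,1)$. Call a dyadic interval of length $\theta_j$ \emph{good for $j$} if the elements with labels in it form a member of $\cF_j$.

The events that two distinct such intervals are good have nonpositive covariance. Indeed, order the outcomes of each label as ``first interval'', ``neither'', ``second interval''. One event is then decreasing and the other increasing, so Harris's inequality \cite{Har60} applies. Hence the fraction of intervals that are good for $j$ has mean at least $1/2$ and variance at most $\theta_j/4$. By Chebyshev's inequality, it is below $1/4$ with probability at most $4\theta_j$. So for some labeling it is at least $1/4$ for every $j$.

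Now choose good intervals in order of decreasing length. At step $j$, the intervals already chosen have total length less than $1/4$, and their union is a union of dyadic intervals of length $\theta_j$. So some interval that is good for $j$ is disjoint from them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $x,t$ attain the maximum in $\rho_G(n,M)$. Set
\[N=\left\lfloor\min\{n,G(t)/G(x)\}\right\rfloor,\qquad r=2\lceil t/x\rceil\le4t/x.\]
Choose $X^1,\dots,X^r\in\{0,1\}^N$ and $i\in[N]$ independently and uniformly. Segment $j$ of the stream adds $xX^j_l$ to coordinate $l$, for $l=1,\dots,N$. A final segment adds $x-x\sum_jX^j_l$ to each coordinate $l\in[N]\setminus\{i\}$. All entries stay in $[0,4M]$.

At the end, $f_l=x$ for $l\in[N]\setminus\{i\}$, and $f_i\ge xr/2\ge t$ with probability at least $1/2$. In that case $G(f_i)\ge F_G/2$. So the sampler returns $i$ with probability at least $1/8$.

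On any valid stream, the sampler returns a zero coordinate with probability zero. There are finitely many valid streams of the length above. We can therefore fix all of its randomness, including the oracle, so that it never returns a zero coordinate on any of them, and still returns $i$ with probability at least $1/8$ on our distribution. Let it use $S$ bits, and let $s_j=\Phi_j(s_{j-1},X^j)$ be its state after segment $j$.

Let $\cF_{j,i}$ consist of the sets $K\subseteq[N]\setminus\{i\}$ for which some $X'\in\{0,1\}^N$ satisfies
\[\Phi_j(s_{j-1},X')=s_j,\qquad X'_i\ne X^j_i,\qquad X'_l=X^j_l\ \text{ for all }l\notin K\cup\{i\}.\]
This is an increasing family that depends on the input.

\emph{If $\sum_j\theta(\cF_{j,i})<1/8$, then the output is not $i$.} To see this, take disjoint $K_j\in\cF_{j,i}$ from Lemma~\ref{lem:pack}. For each $j$ with $X^j_i=1$, replace $X^j$ by the corresponding $X'$, and keep the final segment unchanged. The states $s_j$, and hence the output, stay the same. Coordinate $i$ now ends at zero. Every other coordinate in $[N]$ was altered in at most one segment, so it ends in $\{0,x,2x\}$. Thus the new stream is valid, and $i$ cannot be returned.

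It remains to bound the thresholds. We use the chain rule in a random order, as in the area theorem for erasure codes \cite{AKtB04}. Give the coordinates independent uniform labels $u_l\in[0,1]$. Since $s_{j-1}$ is independent of $X^j$, for any fixed distinct labels,
\begin{align*}
N-S\le H(X^j\mid s_{j-1},s_j)
&=\sum_{i=1}^NH\big(X^j_i\mid s_{j-1},s_j,(X^j_l)_{u_l>u_i}\big)\\
&\le\sum_{i=1}^N\Pr\big[\{l:u_l<u_i\}\in\cF_{j,i}\big].
\end{align*}
The last step holds because the conditioning determines $X^j_i$ unless the displayed event occurs. Averaging over the labels gives
\[\E\int_0^1\big(1-\mathsf P_\theta(\cF_{j,i})\big)\,d\theta\le\frac SN,\]
where the expectation is over the input, including $i$. The integral is at least $\theta(\cF_{j,i})/2$. By Markov's inequality,
\[\frac18\le\Pr\Big[\sum_j\theta(\cF_{j,i})\ge\frac18\Big]\le\frac{16rS}N.\]
Hence $S\ge N/(128r)\ge\rho_G(n,M)/1024$.
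\end{proof}

\section{Framework for Truly Perfect Sampling with Deletions}
Fix an admissible $G$, scaled so that $G(1)=1$, and assume $f\ne0$. Definition~\ref{def:adm} gives
\begin{equation}\label{eq:growth}
G(cx)\le\sup B+c^aG(x)=O(c^aG(x))\qquad\text{for all }c,x\ge1.
\end{equation}
Let $k=Cb$ for a large integer constant $C$, so that $(3/4)^k$ is smaller than each of the fixed inverse polynomials in $n$ that appear below. Put $R=20bk$, and let $Q$ be the least power of two that is at least $2kR$. Define
\[\eps=\frac bQ,\qquad\beta=\frac RQ,\qquad\pi=\beta\Big(1-\frac1Q\Big)^{R-1}.\]
Then $\eps<1/4$ and $\frac1{4k}<\beta\le\frac1{2k}$. Since $\pi\ge\beta(1-\beta)$,
\begin{equation}\label{eq:pi}
\pi\ge\frac1{8k},\qquad\pi^L\ge\frac{\beta^L}2\quad\text{for all }L\in[k].
\end{equation}

\subsection{Subsampling with a Certified Bias}
Identify $l\in[n]$ with a bit string $(l_1,\dots,l_b)$, and let $P_l(\xi)=\sum_{t=1}^bl_t\xi^t$ over $\F_Q$. For $l\ne l'$ the polynomial $P_l-P_{l'}$ is nonconstant, so it takes any given value on at most an $\eps$ fraction of $\F_Q$. For a function $u:[n]\to\F_Q$ and a vector $z$, define a table of $Q^2$ linear measurements, and a point estimate from the table with $u=0$:
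\[T_u(z)[\xi,\eta]=\sum_{l:\,u(l)+P_l(\xi)=\eta}z_l,\qquad\bar z_l=\frac1Q\sum_{\xi\in\F_Q}T_0(z)[\xi,P_l(\xi)].\]
Part (i) below is the standard deterministic point query \cite{GM07,NNW14}.

\begin{lemma}\label{lem:code}
Let $z\ge0$ and $N=\|z\|_1$.
\begin{enumerate}
\item[(i)] For every $l$, we have $z_l\le\bar z_l\le z_l+\eps(N-z_l)$.
\item[(ii)] If $N\ge2Q$ and $\|z\|_\infty\le2\eps N$, then for every function $u$,
\[\frac1{Q^2}\sum_{\xi,\eta}e^{-T_u(z)[\xi,\eta]}\le1-\frac1{20b}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Two coordinates share a table entry for at most an $\eps$ fraction of the values $\xi$, whatever $u$ is. This gives (i). For (ii), a uniformly random entry has mean $N/Q$ and second moment at most
\[\frac{\|z\|_2^2+\eps N^2}Q\le\frac{3\eps N^2}Q=3b\Big(\frac NQ\Big)^2.\]
By the Paley--Zygmund inequality, it is at least $N/(2Q)\ge1$ with probability at least $1/(12b)$. Finally, $(1-1/e)/12\ge1/20$.
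\end{proof}

A \emph{layer} is a random vector $h\in\{0,\dots,R\}^n$ of the form
\[h(l)=\sum_{r=1}^R\one[u_r(l)+P_l(\xi_r)=\eta_r].\]
Here each $u_r:[n]\to\F_Q$ is a $13QR$-wise independent uniform hash function, the elements $\xi_r,\eta_r\in\F_Q$ are uniform, and all these choices are independent. The seed has $\polylog(n)$ bits. The values $h(l)$ are $13QR$-wise independent with distribution $\Bin(R,1/Q)$. In particular, $\E h(l)=\beta$ and $\Pr[h(l)=1]=\pi$. For every vector $g$,
\begin{equation}\label{eq:add}
\ip gh=\sum_{r=1}^RT_{u_r}(g)[\xi_r,\eta_r].
\end{equation}
The next lemma is the core of the construction.

\begin{lemma}\label{lem:layer}
Fix $i\in[n]$ and a real vector $g\ge0$ with $g_i=0$ and $\|g\|_1\le e^R$. Let $h$ be a layer, and let $\chi:\{0,\dots,R\}\to[-1,1]$ satisfy $\E\chi(h(i))=0$. From $i$, the seed of $h$, and the tables $T_0(g),T_{u_1}(g),\dots,T_{u_R}(g)$, one can compute a number $\Gamma$ such that
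\[\E\Gamma=\E\big[\chi(h(i))\,e^{-\ip gh}\big]\qquad\text{and}\qquad|\Gamma|\le2^{-k}\ \text{ for every seed}.\]
\end{lemma}
\begin{proof}
We first split $g=\hat g+z$ with $\hat g,z\ge0$, starting from $\hat g=0$. We keep $\hat g$ explicitly, so $T_0(z)$ and $N=\|z\|_1$ are known by linearity. While $N\ge2Q$ and some $l$ has $\bar z_l\ge2\eps N$, take the first such $l$ and move mass $\eps N$ from $z_l$ to $\hat g_l$. By Lemma~\ref{lem:code}(i), $z$ stays nonnegative.

Each step multiplies $N$ by $1-\eps$, so there are at most $R/\eps\le QR$ steps. Thus $\hat g$ has at most $QR$ nonzero entries. Also $\hat g_i=z_i=0$. The procedure does not use the seed of $h$, so which of the following cases occurs depends only on $g$.

\emph{Case 1: it stops with $N<2Q$.} Then $0\le\ip zh\le2QR$ for every seed. Let $\psi$ be the Taylor polynomial of $e^{-y}$ at zero of degree $12QR-1$. On $[0,2QR]$ its error is at most
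\[\frac{(2QR)^{12QR}}{(12QR)!}\le(e/6)^{12QR}\le2^{-k}.\]
Set
\[\Gamma=\chi(h(i))\,e^{-\ip{\hat g}h}\big(e^{-\ip zh}-\psi(\ip zh)\big).\]
This is computable by \eqref{eq:add}, and $|\Gamma|\le2^{-k}$. Expanding $\psi$ writes $e^{-\ip{\hat g}h}\psi(\ip zh)$ as a sum of terms, each depending on fewer than $13QR$ values $h(l)$, all with $l\ne i$. Each term is independent of $h(i)$, so its product with $\chi(h(i))$ has mean zero. Hence $\Gamma$ has the required mean.

\emph{Case 2: it stops with $N\ge2Q$.} Then $\|z\|_\infty<2\eps N$. Set
\[\Gamma=\E\big[\chi(h(i))\,e^{-\ip gh}\ \big|\ u_1,\dots,u_R\big],\]
which has the required mean. Since $g\ge z$, equation \eqref{eq:add} and Lemma~\ref{lem:code}(ii) give $|\Gamma|\le(1-\frac1{20b})^R\le e^{-k}$ for all $u_1,\dots,u_R$. To compute $\Gamma$, expand the polynomial
\[\prod_{r=1}^R\Big(\frac1{Q^2}\sum_{\xi,\eta}e^{-T_{u_r}(g)[\xi,\eta]}\,X^{\one[u_r(i)+P_i(\xi)=\eta]}\Big)\]
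and replace each power $X^v$ by $\chi(v)$.
\end{proof}

A \emph{filter of depth} $L\in[k]$ is a product $w=h_1\cdots h_L$ of independent layers. Write $q_v=\Pr[w_i=v]$. Then $q_1=\pi^L$ and $\E w_i=\beta^L$. For $m\in[L]$, let
\[g^m=f^{-i}\prod_{m'\ne m}h_{m'}.\]
The \emph{audit sketch of $w$ at $i$} consists of $f_i$ and, for each $m$, the tables of $g^m$ listed in Lemma~\ref{lem:layer} for the layer $h_m$. If $i$ is chosen before the stream, this is a linear sketch of $\polylog(n)$ bits.

\begin{lemma}\label{lem:filter}
Let $0<\lambda\le k$ and $\varphi=e^{-\lambda\ip w{f^{-i}}}$. For $v\in\{0,1\}$, the seeds and the audit sketch at $i$ determine a number $\Gamma_v$ such that
\[\E\big[\one[w_i=v]\,\varphi\big]=q_v\E\varphi+\E\Gamma_v\qquad\text{and}\qquad|\Gamma_v|\le k2^{-k}\ \text{ always}.\]
\end{lemma}
\begin{proof}
We have $\one[w_i=1]=\prod_m\one[h_m(i)=1]$ and $1-\one[w_i=0]=\prod_m\one[h_m(i)\ge1]$. So it suffices to treat a product of indicators $\iota_m$ with a common mean $q$, where $\iota_m$ is a function of $h_m(i)$. By telescoping,
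\[\prod_{m=1}^L\iota_m-q^L=\sum_{m=1}^Lq^{m-1}(\iota_m-q)\prod_{m'>m}\iota_{m'}.\]
Multiply by $\varphi$, and in term $m$ condition on all layers but $h_m$. Then $\varphi=e^{-\ip{\lambda g^m}{h_m}}$, and $\|\lambda g^m\|_1\le knMR^k\le e^R$ for large $n$. Lemma~\ref{lem:layer} replaces $(\iota_m-q)\varphi$ by a number of absolute value at most $2^{-k}$ with the same conditional mean. Sum the $L\le k$ terms, and negate the sum if $v=0$.
\end{proof}

\subsection{Decomposing the Weight Function}
Suppose we know an integer $U\in[M]$ with $\|f\|_\infty\le U$. Let $J$ be the least integer with $2^J\ge kU$, so $J<k$. We use the \emph{scales}
\[\lambda_0=k,\qquad\lambda_j=k2^{1-j}\quad(1\le j\le J).\]
Since $\lambda_J/2\le1/U<\lambda_J$, the integers $t_j=\lceil1/\lambda_j\rceil$ lie in $[U]$. Set $\alpha_j=C_Gk^{a+1}G(t_j)$ for a large constant $C_G$ depending only on $G$.

\begin{lemma}\label{lem:decomp}
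On $[U]$ we can write $G=A_0+A_1+\dots+A_J$, where $0\le A_0\le\alpha_0$ and, for $j\ge1$,
\[A_j(x)=\sum_{s=k}^{8k}\alpha_{j,s}\Poi(s;\lambda_jx)\qquad\text{with }0\le\alpha_{j,s}\le\alpha_j.\]
\end{lemma}
\begin{proof}
The function $x^{-(k-a)}$ is the Laplace transform of the density $\lambda^{k-a-1}/\Gamma(k-a)$. Convolving this density with $\mu$ and multiplying by $k!\,\lambda^{-k}$ gives a nonnegative measure $\nu$ on $(0,\infty)$ with
\[G(x)-B(x)=\int\Poi(k;\lambda x)\,d\nu(\lambda)\qquad(x>0).\]

Let $\Lambda_j=(\lambda_j/2,\lambda_j]$ for $j\ge1$. The function $y\mapsto\Poi(k;y)$ is a probability density with mean $k+1$, so by Markov's inequality it has mass at least $1/3$ on $[0,2k]$. Hence $\int_0^{4k/\lambda_j}\Poi(k;\lambda x)\,dx\ge1/(3\lambda_j)$ for $\lambda\in\Lambda_j$. Integrating the last display over $0<x\le4k/\lambda_j$ and using \eqref{eq:growth},
\[\nu(\Lambda_j)\le12k\,G(4k/\lambda_j)\le12k\,G(4kt_j)\le\alpha_j.\]

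Define $\alpha_{j,s}=\int_{\Lambda_j}\Pr[\Bin(s,\lambda/\lambda_j)=k]\,d\nu(\lambda)\le\alpha_j$. Poisson thinning gives
\[\int_{\Lambda_j}\Poi(k;\lambda x)\,d\nu(\lambda)=\sum_{s\ge k}\alpha_{j,s}\Poi(s;\lambda_jx).\]
Thus $A_0:=G-\sum_{j\ge1}A_j$ is the sum of $B$ and three nonnegative parts. Each is at most $1$ for $x\in[U]$:
\begin{itemize}
\item \emph{The terms with $s>8k$.} Here $\Pr[\Bin(s,\lambda/\lambda_j)=k]\le\Pr[\Bin(8k,1/2)\le k]\le2^{-k}$. These terms total at most $2^{-k}\sum_j\alpha_j\le1$.
\item \emph{The integral over $\lambda>k$.} Since $\Poi(k;y)$ decreases for $y\ge k$, it is at most its value at $x=1$, which is at most $G(1)=1$.
\item \emph{The integral over $\lambda\le\lambda_J/2$.} Here $\lambda x\le1$ and $\Poi(k;\lambda x)=2^{-k}e^{\lambda x}\Poi(k;2\lambda x)$. So it is at most $e2^{-k}G(2M)\le1$.
\end{itemize}
Therefore $0\le A_0\le\sup B+3\le\alpha_0$.
\end{proof}

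\subsection{Sampling at One Scale}
Fix a scale $j$ and a filter $w$. Let $z=wf$ and $y=\|z\|_1$. The \emph{main sketch} of $w$ consists of $T_0(z)$ and the sums $\ip{\sigma_\tau}z$ for $\tau\in[8k]$. The vectors $\sigma_\tau\in\{\pm1\}^n$ are independent of each other and of $w$, and each has pairwise independent uniform entries.

Call $i$ \emph{dominant} if $y>0$, $w_i=1$, and
\[\bar z_i=y\quad\text{when }j=0,\qquad\qquad\bar z_i\ge3y/4\quad\text{when }j\ge1.\]
By Lemma~\ref{lem:code}(i), a dominant index has $f_i=z_i>y/2$, so there is at most one. Also, $\bar z_i=y$ holds exactly when $z$ vanishes outside $i$. Put $V_{j,i}=0$ if $i$ is not dominant. If it is, put
\[V_{0,i}=A_0(y),\qquad V_{j,i}=e^{-\lambda_jy}\sum_{s=k}^{8k}\alpha_{j,s}\frac{\lambda_j^s}{s!}\prod_{\tau=1}^s\sigma_\tau(i)\ip{\sigma_\tau}z\quad(j\ge1).\]
Each factor in the product lies in $[2z_i-y,\,y]\subseteq[0,y]$. Hence, for every seed,
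\begin{equation}\label{eq:V}
V_{j,i}\ge0,\qquad\sum_iV_{j,i}\le\alpha_j,\qquad V_{j,i}=0\ \text{ if }f_i=0.
\end{equation}

\begin{lemma}\label{lem:scale}
If $f_i\ge1$, then the seeds, the main sketch, and the audit sketch at $i$ determine a number $D_{j,i}$ such that
\[\E\Big[\frac{q_0}{q_1}V_{j,i}+D_{j,i}\Big]=A_j(f_i)\,\E e^{-\lambda_jy}\qquad\text{and}\qquad|D_{j,i}|\le4k(3/4)^k\frac{\alpha_j}{q_1}\ \text{ always}.\]
\end{lemma}
The point is that the factor $\E e^{-\lambda_jy}$ does not depend on $i$.
\begin{proof}
Write $\lambda=\lambda_j$, $A=A_j(f_i)\in[0,\alpha_j]$, and $\varphi=e^{-\lambda(y-w_if_i)}$. The sketches determine
\[\Delta_1=A\varphi\,\one[w_i=1,\ i\text{ is not dominant}],\qquad\Delta_0=Ae^{-\lambda y}\,\one[w_i\ge1].\]

We first show that both are small. For $j=0$, if $\Delta_1\ne0$ then $y-f_i\ge1$, and if $\Delta_0\ne0$ then $y\ge1$. So both are at most $\alpha_0e^{-k}$. For $j\ge1$, if $\Delta_1\ne0$ then $f_i\le\bar z_i<3y/4$, so
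\[\Delta_1=\sum_{s=k}^{8k}\alpha_{j,s}\Poi(s;\lambda y)\,(f_i/y)^s\le\alpha_j(3/4)^k.\]
Moreover,
\[\Delta_0\le Ae^{-\lambda f_i}=\sum_{s=k}^{8k}\alpha_{j,s}2^{-s}\Poi(s;2\lambda f_i)\le\alpha_j2^{-k}.\]

Now condition on $w$, and suppose $i$ is dominant. For $j\ge1$ the factors $\sigma_\tau(i)\ip{\sigma_\tau}z$ are independent with mean $f_i$, so $V_{j,i}$ has conditional mean $A\varphi$. For $j=0$ the same is true, because $y=f_i$ and $\varphi=1$. Lemma~\ref{lem:filter} therefore gives
\begin{align*}
\E V_{j,i}&=A\,\E\big[\one[w_i=1]\varphi\big]-\E\Delta_1=Aq_1\E\varphi+\E[A\Gamma_1-\Delta_1],\\
A\,\E e^{-\lambda y}&=A\,\E\big[\one[w_i=0]\varphi\big]+\E\Delta_0=Aq_0\E\varphi+\E[A\Gamma_0+\Delta_0].
\end{align*}
Take $D_{j,i}=A\Gamma_0+\Delta_0-\frac{q_0}{q_1}(A\Gamma_1-\Delta_1)$. The terms containing $\E\varphi$ then agree on both sides of the claimed identity. The bound on $|D_{j,i}|$ follows from the bounds on its four terms.
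\end{proof}

\subsection{Algorithmic Framework}
Algorithm~\ref{alg:trial} combines the scales into one \emph{trial}. Each scale has its own unknown factor $\E e^{-\lambda_jy}$. We equalize them by multiplying each scale by independent unbiased estimates of all the other factors. The value $U$ is needed only after the stream ends.

\begin{algorithm}[htb]
\caption{One trial of the truly perfect $G$-sampler.}\label{alg:trial}
\begin{algorithmic}[1]
\State Before the stream, draw $I\in[n]$ uniformly.
\State For each $0\le j<k$ and $L\in[k]$, draw an independent filter $w^{j,L}$ of depth $L$. Maintain its main sketch and its audit sketch at $I$.
\Statex \textbf{After the stream, given $U\in[M]$ with $U\ge\|f\|_\infty$:}
\State Draw $\kappa$ uniformly from $\{2^{-1},\dots,2^{-k}\}$. If $\kappa k\alpha_j>\pi$ for some $j\le J$, return \fail.
\For{$j=0,\dots,J$}
\State Let $L_j$ be the largest $L\in[k]$ with $\pi^L\ge\kappa k\alpha_j$.
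\State Use $w^{j,L_j}$ at scale $j$, and write $y_j,q_{j,0},q_{j,1}$ for its values of $y,q_0,q_1$.
\EndFor
\State With $E_j=\prod_{j'\ne j}e^{-\lambda_{j'}y_{j'}}$, define
\[Y_i=\kappa\sum_{j=0}^J\frac{q_{j,0}}{q_{j,1}}V_{j,i}E_j,\qquad D_i=\kappa\sum_{j=0}^JD_{j,i}E_j.\]
\State Toss a fair coin.
\State On heads, return each $i$ with probability $Y_i$.
\State On tails, if $f_I\ge1$, return $I$ with probability $\frac{G(f_I)}{2G(M)}+nD_I$.
\State If nothing was returned, return \fail.
\end{algorithmic}
\end{algorithm}

The main sketches determine every $Y_i$, and $D_i$ is needed only for $i=I$. For fixed $U$ and $\kappa$, write $c_j=\E e^{-\lambda_jy_j}$.

\begin{lemma}[Exactness]\label{lem:exact}
Fix $U\ge\|f\|_\infty$ and a value of $\kappa$ that passes the test in line 3. All probabilities in Algorithm~\ref{alg:trial} are valid for every seed, and for every $i\in[n]$,
\[\Pr[\text{the trial returns }i]=\frac12\Big(\kappa\prod_{j=0}^Jc_j+\frac1{2nG(M)}\Big)G(f_i).\]
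\end{lemma}
\begin{proof}
We have $\kappa\alpha_j/q_{j,1}\le1/k$, and there are at most $k$ scales. So \eqref{eq:V} gives $Y_i\ge0$ and $\sum_iY_i\le1$. For $f_i\ge1$, Lemma~\ref{lem:scale} gives
\[|D_i|\le4k(3/4)^k\le\frac1{2nG(M)}.\]
Since $1\le G(f_i)\le G(M)$, the probability used on tails lies in $[0,1]$.

An index with $f_i=0$ is never returned. If $f_i\ge1$, then since $I$ is independent of the seeds, $i$ is returned with probability
\[\frac12\E Y_i+\frac1{2n}\Big(\frac{G(f_i)}{2G(M)}+n\E D_i\Big).\]
The factor $E_j$ is independent of $(V_{j,i},D_{j,i})$. By Lemmas~\ref{lem:scale} and~\ref{lem:decomp},
\[\E[Y_i+D_i]=\kappa\sum_jA_j(f_i)\,c_j\prod_{j'\ne j}c_{j'}=\kappa\,G(f_i)\prod_jc_j.\qedhere\]
\end{proof}

Thus a loose bound $U$ or a poor guess $\kappa$ affects only the success probability. We now bound that probability. Write $\rho=\rho_G(n,M)$. For every $t\in[M]$,
\begin{equation}\label{eq:rho}
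G(t)\sum_{i=1}^n\min\{1,f_i/t\}\le\rho\,\big(G(t)+F_G\big).
\end{equation}
Indeed, each $\min\{1,f_i/t\}$ is at most $\rho\,(1/n+G(f_i)/G(t))$. For $1\le f_i\le t$ this follows from the definition of $\rho$, and for $f_i>t$ from monotonicity and $\rho\ge1$.

\begin{lemma}[Success probability]\label{lem:success}
If $G(U)=O(F_G)$, then a trial returns an index with probability $\Omega(1/(k^{a+6}\rho))$.
\end{lemma}
\begin{proof}
Let $\kappa^*=c'/(k^{a+5}\rho F_G)$ for a small constant $c'>0$. Since $1\le\rho F_G\le\poly(n)$, we have $\kappa\in(\kappa^*/2,\kappa^*]$ with probability $1/k$. Condition on this value. It passes the test in line 3, by \eqref{eq:pi} and because $\alpha_j=O(k^{a+1}F_G)$.

Let $m_j=\sum_i\min\{1,\lambda_jf_i\}\le n$. Filter weights are nonnegative integers, so
\[1-c_j\le\sum_i\E\min\{1,\lambda_jw_if_i\}\le\beta^{L_j}m_j.\]
Since $\lambda_jt_j\le2k$ and $G(t_j)\le G(U)$, inequality \eqref{eq:rho} gives $\alpha_jm_j=O(k^{a+2}\rho F_G)$.

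If $L_j=k$, then $\beta^{L_j}\le2^{-k}$. Otherwise $\pi^{L_j+1}<\kappa k\alpha_j$, and \eqref{eq:pi} gives $\beta^{L_j}\le16\kappa k^2\alpha_j$. Hence
\[\sum_j(1-c_j)\le O(\kappa k^{a+5}\rho F_G)+kn2^{-k}\le\frac12.\]
So $\prod_jc_j\ge1/2$. By Lemma~\ref{lem:exact}, the conditional success probability is at least $\kappa F_G/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We obtain $U$ from an independent Count-Min sketch \cite{CM05} with $O(\log n)$ rows of $O(\rho)$ counters. Because $f\ge0$, its estimates satisfy $\hat f_i\ge f_i$ for every seed. With probability at least $1/2$, they also satisfy $\hat f_i\le f_i+\|f\|_1/(8\rho)$ for all $i$. Let $U=\min\{M,\max_i\hat f_i\}$, so that $U\ge\|f\|_\infty$ always.

In the good event, $G(U)=O(F_G)$. If $U\le2\|f\|_\infty$, this follows from \eqref{eq:growth}. Otherwise $U\le\|f\|_1/(4\rho)$, so $\sum_i\min\{1,f_i/U\}=\|f\|_1/U\ge4\rho$. Then \eqref{eq:rho} with $t=U$ gives $3G(U)\le F_G$.

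Run $O(k^{a+6}\rho)$ independent trials with this $U$. By Lemma~\ref{lem:success}, one of them returns an index with probability at least $1/4$. Run $O(\log(1/\delta))$ independent copies of this whole procedure, and return the output of the first successful trial in a fixed order. Given the values of $U$, the trials are independent, and by Lemma~\ref{lem:exact} each returns $i$ with probability proportional to $G(f_i)$. So the same holds for the first success.

A trial stores $k^2$ filters. Each has $\polylog(n)$ seed bits and $\polylog(n)$ integer counters of magnitude at most $nMR^k$. Every counter is linear in $f$ and can be updated in $\polylog(n)$ time.
\end{proof}

\begin{corollary}\label{cor:tight}
For every fixed admissible $G$, the one-pass space complexity of truly perfect $G$-sampling with failure probability $1/2$ in strict turnstile streams is $\tilde\Theta(\rho_G(n,M))$.
\end{corollary}
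\begin{proof}
By Theorems~\ref{thm:lb} and~\ref{thm:main}, it suffices to show $\rho_G(n,4M)=O(\rho_G(n,M))$. A pair with $t\le4x$ contributes $O(1)$ by \eqref{eq:growth}. For any other pair, replacing $t$ by $\lceil t/4\rceil\in[x,M]$ loses at most a constant factor, again by \eqref{eq:growth}.
\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Theorem~\ref{thm:lp}]
For $p>0$, the function $x^p$ is admissible with $a=p$, $B=0$, and $\mu$ a unit mass at zero. For $p=0$, take $B=G$ and $\mu=0$. With $s=t/x$, the expression defining $\rho_G$ is $\min\{n,s^p\}/s$. Its maximum is $1$ for $p\le1$ and $\Theta(n^{1-1/p})$ for $p>1$. Apply Corollary~\ref{cor:tight}.
\end{proof}

When $\mu=0$, only scale $0$ and the audit ever return an index, and both know its frequency. So the $F_0$ sampler can report $f_i$ along with $i$.

\begin{corollary}\label{cor:mest}
There are one-pass truly perfect samplers for strict turnstile streams that use $\polylog(n)\log(1/\delta)$ bits for the $L_1-L_2$, Fair, Huber, and Tukey estimators with constant parameter $\tau>0$, and for every fixed nonzero Bernstein function
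\[G(x)=\gamma_0\one[x>0]+\gamma_1x+\int_0^\infty(1-e^{-sx})\,d\omega(s),\qquad\gamma_0,\gamma_1\ge0,\ \omega\ge0.\]
\end{corollary}
\begin{proof}
Bernstein functions are admissible with $a=1$, since $1-e^{-sx}=x\int_0^se^{-\lambda x}\,d\lambda$. They are concave, so $\rho_G=1$. The Tukey estimator is bounded and nondecreasing, so it is admissible with $B=G$ and has $\rho_G=O(1)$.

The other three functions are $\Theta(x)$ for $x\ge1$, so $\rho_G=O(1)$. They are admissible with $a=2$, because $1/(x+c)$ is the Laplace transform of $e^{-c\lambda}$ and the following hold.
\begin{itemize}
\item The Fair estimator is $\tau x-\tau^2\ln(1+x/\tau)=x^2\int_0^1\frac{s\,ds}{1+sx/\tau}$.
\item The Huber estimator is $x^2/(2\tau)$ for $x\le\tau$ and $x-\tau/2$ otherwise. It lies between $x^2/(x+2\tau)$ and $x$, which differ by at most $2\tau$.
\item The $L_1-L_2$ estimator is $2(\sqrt{1+x^2/2}-1)=x^2/(1+\sqrt{1+x^2/2})$. It lies between $\sqrt2x^2/(x+2\sqrt2)$ and $\sqrt2x$, which differ by at most $4$.\qedhere
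\end{itemize}
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} needs some smoothness assumption. The function with $G(x)=2^{\lfloor\log_2x\rfloor}$ for $x\ge1$ has $\rho_G\le2$. Insert a vector $X\in\{0,1\}^{n-1}$, and then add $t-1$ to a coordinate $i<n$ and $t$ to coordinate $n$, where $t\ge10n$ is a power of two. A sample equals $i$ with probability at least $10/21$ if $X_i=1$, and at most $1/3$ otherwise. So a constant number of samplers solves the Index problem, which needs $\Omega(n)$ bits \cite{KNR99}.
\end{remark}

\section{$F_0$ Sampling from Sets in Optimal Space}
When $f\in\{0,1\}^n$, a counter gives the exact size of any subsample. We use this to weight each halving step so that its bias cancels using only pairwise symmetry. No audit is needed.

Identify $[n]$ with $\F_2^b$, and let $K\ne\emptyset$ be the support of $f$. Put $s_m=\frac1{4(1-2^{-(b-m)})}\ge\frac14$ for $0\le m<b$.

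\begin{algorithm}[htb]
\caption{Truly perfect sampler for a dynamic set $K$.}\label{alg:sets}
\begin{algorithmic}[1]
\State Draw a uniformly random invertible affine map of $\F_2^b$. For $0\le m\le b$, let $H_m$ be the set of points whose image begins with $m$ zeros.
\State For each $m$, maintain $N_m=|K\cap H_m|$ and the sum of the elements of $K\cap H_m$.
\State After the stream, let $\ell$ be the least $m$ with $N_m\le1$. If $N_\ell=0$, return \fail.
\State Set $W_0=1$ and $W_{m+1}=W_m\cdot\dfrac{N_{m+1}(N_m-N_{m+1})}{s_mN_m(N_m-1)}$ for $m<\ell$.
\State Return the element of $K\cap H_\ell$ with probability $W_\ell/55$, and \fail{} otherwise.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
The index $\ell$ exists because $|H_b|=1$. We first show that $W_\ell\le e^4<55$ always. We may assume that $W_\ell>0$, so the counts strictly decrease. With $\theta=N_{m+1}/N_m$, factor $m$ is at most $4\theta(1-\theta)N_m/(N_m-1)$.

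If $\theta>3/4$, then $N_m\ge5$ and the factor is at most $\frac34\cdot\frac54<1$. At any other step the factor is at most $N_m/(N_m-1)\le e^{2/N_m}$. Read backwards, the values $N_m$ at these other steps are at least $2,\ 2(4/3),\ 2(4/3)^2,\dots$. So $W_\ell\le\exp(\sum_{t\ge0}(3/4)^t)=e^4$.

The affine group acts transitively on complete chains of affine subspaces. Hence, given $H_0,\dots,H_m$, the set $H_{m+1}$ is a uniformly random affine hyperplane of $H_m$. There are $2(2^{b-m}-1)$ such hyperplanes. For distinct $i,i'\in H_m$, exactly $2^{b-m-1}$ of them contain $i$ and exclude $i'$, which is an $s_m$ fraction. So for $i\in K\cap H_m$,
\[\E\big[\one[i\in H_{m+1}]\,(N_m-N_{m+1})\ \big|\ H_0,\dots,H_m\big]=s_m(N_m-1).\]

Fix $i\in K$, and let $Z_m=W_m/N_m$ if $i\in H_m$ and $Z_m=0$ otherwise. The last display says that $Z_m$, stopped at $\ell$, is a martingale. Therefore $i$ is returned with probability exactly
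\[\frac{\E Z_\ell}{55}=\frac{Z_0}{55}=\frac1{55|K|}.\]
The affine map and the counters take $O(\log^2n)$ bits. Return the first success among $O(\log(1/\delta))$ independent copies.
\end{proof}

\section{Conclusion}
Truly perfect sampling remains possible under deletions as long as frequencies stay nonnegative. For admissible functions its one-pass cost is $\rho_G$ up to polylogarithmic factors, and among the $L_p$ samplers the boundary of polylogarithmic space is $p=1$. The power of $\log n$ in Theorem~\ref{thm:main} is large, and we have not tried to reduce it. We do not know whether the $O(\log^2n)$ bound for sets extends to multisets, or whether a second pass can beat $n^{1-1/p}$ for $p>1$.

\end{document}
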